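\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\uR}{\underline{R}}
\newcommand{\aR}{R^{\otimes}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cac}{cr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title{Multiplicativity of tensor rank is undecidable}
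\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tensor rank, border rank, cactus rank, asymptotic rank, flattening, undecidability}
\subjclass[2020]{15A69; 14N07, 03D35, 16S10}

\begin{document}

\begin{abstract}
The rank of the tensor power $T^{\otimes k}$ is at most the $k$-th power of the rank of $T$, and it may be smaller. We prove that no algorithm decides whether equality holds for every $k$, even for tensors in $\CC^2\otimes\cdots\otimes\CC^2$ with entries $0$ and $1$. Equivalently, it is undecidable whether the tensor asymptotic rank of $T$ equals its rank. The same holds for border rank and cactus rank, and for the border rank of the product of $T$ with copies of the two-qubit $W$-state. The upper bounds come from a method that converts identities in a free algebra into border rank decompositions. The lower bounds come from flattenings with coefficients in the $C^*$-algebra of a group.
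\end{abstract}

\maketitle

\section{Introduction}

Let $T\in V_1\otimes\cdots\otimes V_d$ be a complex tensor. Its \emph{rank} $R(T)$ is the least number of product vectors whose sum is $T$. We write $\uR(T)$ for its border rank and $\cac(T)$ for its cactus rank. The power $T^{\otimes k}$ is regarded as a tensor of order $kd$, and $R(T^{\otimes k})\le R(T)^k$. The limit
\[
\aR(T)=\lim_{k\to\infty}R(T^{\otimes k})^{1/k}=\inf_{k}R(T^{\otimes k})^{1/k}
\]
is the \emph{tensor asymptotic rank} of $T$ \cite{CGJ}. We call $T$ \emph{multiplicative} if $R(T^{\otimes k})=R(T)^k$ for every $k$, that is, if $\aR(T)=R(T)$.

Matrices are multiplicative. Christandl, Jensen and Zuiddam \cite{CJZ} showed that tensors with $\uR(T)<R(T)$ are not. The basic examples are the $W$-states $W_d=x^{d-1}y$ with $d\ge3$. Their products were studied by Ballico, Bernardi, Christandl and Gesmundo \cite{BBCG}, and more recently in \cite{CCS}. Border rank and cactus rank can fail to be multiplicative as well \cite{CGJ}. In the other direction, $T$ is multiplicative whenever a flattening lower bound equals its rank \cite{CJZ}.

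This leaves the problem of telling which tensors are multiplicative. Finding geometric conditions for either behavior is the problem posed in \cite{BBGOV}, where conditions are given in terms of multisecant spaces. In this paper we show that no effective characterization exists.

\subsection{Motivations}\leavevmode

\emph{\underline{Entanglement}.} The logarithm of the rank measures the entanglement of a multipartite pure state. A state is multiplicative when this measure is additive over copies held by disjoint groups of parties. The state $W_2$ is a Bell pair. We will see that even adjoining Bell pairs, held by new parties, affects the border rank in an undecidable way.

\emph{\underline{Asymptotic ranks}.} One reason given in \cite{BBCG,CGJ} for studying tensor powers is that $\aR$ lies between border rank and Strassen's asymptotic rank, which is defined with Kronecker powers. Computability of the latter is an open problem; it is known to be computable from above \cite{CHNVZ}. Our result is a negative one for $\aR$: it cannot be compared effectively with a given integer.

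\subsection{Main contributions and structure of the paper}

\begin{theorem}\label{thm:main}
Each of the following properties of a tensor $T\in(\CC^2)^{\otimes d}$ with entries in $\{0,1\}$ is undecidable. The order $d$ is part of the input.
\begin{enumerate}[(i)]
\item $R(T^{\otimes k})=R(T)^k$ for every $k$; equivalently, $\aR(T)=R(T)$.
\item $\uR(T^{\otimes k})=\uR(T)^k$ for every $k$; equivalently, $\aR(T)=\uR(T)$.
\item $\cac(T^{\otimes k})=\cac(T)^k$ for every $k$.
\item $\uR(T\otimes W_2^{\otimes k})=2^k\,\uR(T)$ for every $k$.
\item $\uR(T\otimes A)=\uR(T)\rank(A)$ for every matrix $A$.
\end{enumerate}
\end{theorem}

In particular, the first power at which multiplicativity fails has no computable bound (Corollary \ref{cor:bound}). Each single rank in the statement is computable, so the undecidability comes entirely from the quantifier over all products. This distinguishes Theorem \ref{thm:main} from Shitov's theorem that tensor rank over $\mathbb Z$ is undecidable \cite{Shi}. An undecidable problem on tensor powers of a different kind, concerning positivity of linear maps, appears in \cite{END}.

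In Section \ref{sec:prelim} we attach to a hypergraph a noncommutative algebra $\cB$ and a tensor $T$, which is a sum of $q$ basis vectors. In Section \ref{sec:upper} we prove that $\cB=0$ implies $\aR(T)<q$. This is the main part of the paper, and two of its steps apply to every tensor. Prop. \ref{prop:factor} turns a matrix factorization over a free algebra into a border rank bound for $T\otimes I_m$. Prop. \ref{prop:bell} replaces the identity matrix $I_m$ by Bell pairs. In Section \ref{sec:lower} we prove that $\aR(T)=q$ if $\cB$ maps to a $C^*$-algebra with a trace. Section \ref{sec:undec} deduces Theorem \ref{thm:main} from Slofstra's theorem on solution groups \cite{Slo}. Fritz used that theorem in a similar way for quantum logic \cite{Fri}.

\section{Notation and Preliminaries}\label{sec:prelim}

The border rank of $T$ is the least $r$ such that $T$ is a limit of tensors of rank at most $r$. The cactus rank is the least degree of a zero-dimensional subscheme of the Segre variety whose span contains $T$. Both are at most $R(T)$. By \cite[Thm. 8]{CJZ}, $\aR\le\uR$. Applying this to $T^{\otimes k}$ gives
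\begin{equation}\label{eq:asy}
\aR(T)^k\le\uR(T^{\otimes k})\qquad\text{for every }k.
\end{equation}

Let $v_0,v_1$ be a basis of $\CC^2$. We identify $M=\CC^2\otimes\CC^2$ with the algebra of $2\times2$ matrices, with $E_{ab}=v_a\otimes v_b$. After a change of basis in one factor, $W_2=E_{00}+E_{11}=I_2$.

Algebras are associative and unital over $\CC$, and the zero algebra is allowed. For matrices $A,B$ over an algebra, we write $A\lesssim B$ if $A=PBQ$ for some matrices $P,Q$; this is the algebraic form of the comparison relation of Cuntz \cite{Cun}. It is transitive and compatible with block sums $\oplus$, and $A+B\lesssim A\oplus B$. If $e,f$ are orthogonal idempotents, then $e\oplus f\lesssim e+f$.

\subsection{The tensor and the algebra of a hypergraph}\label{subsec:tensor}

Let $n\ge1$. Let $\Delta$ be a family of subsets of $[n]=\{1,\dots,n\}$ that is closed under taking subsets and contains all singletons. Let $\cH\subseteq\Delta\setminus\{\emptyset\}$; its members are the \emph{hyperedges}. Define $\cB=\cB(\Delta,\cH)$ to be the algebra with idempotent generators $p_1,\dots,p_n$ and relations
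\begin{equation}\label{eq:relations}
p_ip_j=p_jp_i\quad(\{i,j\}\in\Delta),\qquad\quad
\prod_{i\in C}p_i=\prod_{i\in C}(1-p_i)=0\quad(C\in\cH).
\end{equation}

The elements of the disjoint union $[n]\sqcup\cH$ are called \emph{sites}. Let $V$ be the tensor product of one copy of $M$ for each site. Ranks in $V$ refer to all $2(n+|\cH|)$ factors $\CC^2$, which we call qubits. Consider the following basis vectors of $V$, which have $E_{00}$ at every site not mentioned:
\begin{itemize}
\item for $S\in\Delta$, the vector $z_S$ has $E_{11}$ at the sites $i\in S$;
\item for $C\in\cH$, the vector $w_C$ has $E_{11}$ at the site $C$;
\item for $C\in\cH$, the vector $w'_C$ has $E_{11}$ at the site $C$ and $E_{10}$ at the sites $i\in C$.
\end{itemize}
These $q=|\Delta|+2|\cH|$ vectors are the \emph{terms} of
\begin{equation}\label{eq:T}
T(\Delta,\cH)=\sum_{S\in\Delta}z_S+\sum_{C\in\cH}(w_C+w'_C).
\end{equation}

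To see the idea, note that a homomorphism $\cB\to\CC$ is a $2$-coloring of $[n]$ with no monochromatic hyperedge. Given one, flatten \eqref{eq:T} to a matrix by putting the two qubits of each site on opposite sides, where the color of $i$ decides which qubit of site $i$ goes to the left. The $q$ terms then occupy distinct rows and distinct columns, so the tensor is multiplicative. Sections \ref{sec:upper} and \ref{sec:lower} show that what matters is the existence of a \emph{noncommutative} coloring.

\subsection{Linear matrices over a free algebra}

Let $\cF=\CC\langle\zeta_1,\dots,\zeta_\nu\rangle$ be a free algebra. Submodules of free $\cF$-modules are free \cite{Coh}. A matrix over $\cF$ is \emph{linear} if its entries have degree at most one. The next lemma is an application of Cohn's weak algorithm \cite{Coh}; we include the proof.

\begin{lemma}\label{lem:constants}
Let $L$ be a linear matrix with $a$ rows. Suppose that the columns of $L$ and $s$ further vectors $g_1,\dots,g_s$ generate the right module $\cF^a$. Then the columns of $L$ and at most $s$ vectors of $\CC^a$ generate $\cF^a$.
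\end{lemma}

\begin{proof}
We use induction on $a$, the case $a=0$ being trivial. If the $\CC$-span of the columns contains a nonzero constant vector, we pass to the quotient by that vector and apply induction. So assume it does not.

A monomial of $\cF^a$ is a standard basis vector followed by a word. Order monomials by the length of the word, then by the basis vector, then lexicographically. This is a well-order, and it is preserved by right multiplication by words. Choose a basis of the $\CC$-span of the columns with distinct leading monomials; these all have length one. Consider the family formed by this basis and the nonzero $g_i$.

If the leading monomial of another member of the family is a prefix of that of $g_i$, possibly equal to it, subtract a right multiple of that member from $g_i$ to cancel its leading term. Discard $g_i$ if it becomes zero. This process terminates, and the family still generates $\cF^a$.

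Suppose that no $g_i$ is now constant. Then no leading monomial in the family is a prefix of another. Hence the products of members of the family with words have pairwise distinct leading monomials, all of positive length. No nonzero constant vector lies in their span, which is a contradiction. So some $g_i$ is a nonzero constant. We pass to the quotient by $g_i$ and apply induction with $s-1$ in place of $s$.
\end{proof}

\section{Upper bounds for the rank of tensor powers}\label{sec:upper}

In Subsections \ref{subsec:factor}--\ref{subsec:negligible}, $V$ is any space of tensors and $T\in V$ is any nonzero sum of $q$ tensors of rank one.

\subsection{Bounds via factorizations}\label{subsec:factor}

Let $\cF$ be the tensor algebra of the vector space $V$ modulo the relation $T=1$. If $T,\zeta_1,\dots,\zeta_\nu$ is a basis of $V$, then $\cF=\CC\langle\zeta_1,\dots,\zeta_\nu\rangle$, and $V$ is the space of elements of degree at most one. A linear $a\times b$ matrix $L$ over $\cF$ is thus the same as a tensor in $V\otimes\CC^a\otimes\CC^b$. We denote by $\uR(L)$ its border rank as a tensor with two more factors than $T$. The identity matrix of size $m$ corresponds to $T\otimes I_m$.

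\begin{proposition}\label{prop:factor}
Let $L$ be a linear matrix with $I_m\lesssim L$ over $\cF$. Then $\uR(T\otimes I_m)\le\uR(L)$.
\end{proposition}

\begin{proof}
Let $L$ have $a$ rows, and write $PLQ=I_m$. Then $\cF^a=LQ\cF^m\oplus\ker P$. The module $\ker P$ is free, and setting all $\zeta_j=0$ shows that its rank is $a-m$. By Lemma \ref{lem:constants}, $\cF^a$ is generated by the columns of $L$ and at most $a-m$ constant vectors. Let $P_0$ be a scalar $m\times a$ matrix of rank $m$ that kills these vectors. Then $P_0L$ is surjective, so $I_m\lesssim P_0L$.

The same argument, applied to $P_0L$ with left and right exchanged, gives a scalar matrix $Q_0$ such that the $m\times m$ matrix $G=P_0LQ_0$ has a left inverse over $\cF$. As $P_0$ and $Q_0$ are scalar, $\uR(G)\le\uR(L)$.

The constant term of $G$ is invertible, so we may assume $G=I_m-\sum_j\zeta_jN_j$ with scalar matrices $N_j$. Over noncommutative power series, $G$ has the two-sided inverse
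\[
\sum_{l\ge0}\ \sum_{j_1,\dots,j_l}\zeta_{j_1}\cdots\zeta_{j_l}\,N_{j_1}\cdots N_{j_l}.
\]
This must equal the polynomial left inverse, so all sufficiently long products of the $N_j$ vanish. Therefore the $N_j$ are strictly upper triangular in a common basis. Conjugating by diagonal matrices, we can make them all tend to zero. Hence $T\otimes I_m$ is a limit of tensors isomorphic to $G$.
\end{proof}

\subsection{From matrices to Bell pairs}

\begin{proposition}\label{prop:bell}
Suppose $\uR(T\otimes I_m)<qm$ for some $m$. Then there exists $k$ with $\uR(T\otimes W_2^{\otimes k})<2^kq$. If moreover two of the $q$ summands of $T$ add up to the product of $I_2$ with a rank one tensor, then $\uR(T^{\otimes(k+1)})<q^{k+1}$.
\end{proposition}

\begin{proof}
Let $B_k\in M^{\otimes k}$ be the sum of the $k$ basis vectors having $E_{11}$ in one position and $E_{00}$ in all others. It suffices to find $k$ with
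\begin{equation}\label{eq:Bk}
\uR(T\otimes B_k)<qk.
\end{equation}
Indeed, $I_2^{\otimes k}$ is $B_k$ plus $2^k-k$ tensors of rank one. Under the additional hypothesis, $T^{\otimes k}$ is the product of $B_k$ with a rank one tensor, plus $q^k-k$ tensors of rank one.

For $y\in\CC^k$ put
\[
\gamma(y)=\bigotimes_{s=1}^k\bigl((v_0+y_sv_1)\otimes(v_0+y_sv_1)\bigr),
\]
and let $\gamma_2(y)$ be its homogeneous part of degree two in $y$. There is a linear map $\psi:S^2\CC^k\to M^{\otimes k}$ with $\psi(y^2)=\gamma_2(y)$. It sends the sum of the squares of the standard basis vectors to $B_k$. As in Coppersmith and Winograd \cite{CW},
\[
\sum_{l=1}^{\rho}\gamma_2(y^{(l)})=\lim_{\eps\to0}\frac1{\eps^{2}}\Bigl(\sum_{l=1}^\rho\gamma(\eps y^{(l)})-\frac1\eps\,\gamma\Bigl(\eps^2\sum_{l=1}^\rho y^{(l)}\Bigr)-\Bigl(\rho-\frac1\eps\Bigr)\gamma(0)\Bigr).
\]
So $\psi$ maps a quadric of rank $\rho$ to a tensor of border rank at most $\rho+2$.

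Put $r=\uR(T\otimes I_m)$, $h=r+1$ and $k=2mh$. The sum of $k$ squares can be written as $\sum_{l=1}^h\sum_{j=1}^mf_{lj}g_{lj}$ with $f_{lj},g_{lj}\in\CC^k$. Define a linear map
\[
\theta:\CC^m\otimes\CC^m\to S^2\CC^k,\qquad
\theta(\alpha\otimes\beta)=\sum_{l=1}^h\Bigl(\sum_j\alpha_jf_{lj}\Bigr)\Bigl(\sum_j\beta_jg_{lj}\Bigr).
\]
Then $\psi\theta(I_m)=B_k$, and $\psi\theta$ maps matrices of rank one to tensors of border rank at most $2h+2$. Applying $\mathrm{id}_V\otimes\psi\theta$ to $T\otimes I_m$ gives
\[
\uR(T\otimes B_k)\le r(2h+2)\le2h(qm-1)+2r=qk-2.\qedhere
\]
\end{proof}

\subsection{The ideal of negligible elements}\label{subsec:negligible}

The given decomposition of $T$ produces $I_m$ at a cost of $qm$. We now consider what else can be obtained at essentially the same cost. Call a matrix $A$ over $\cF$ \emph{negligible} if for every $\eta>0$ there exist $N\ge1$, $m\ge0$ and a linear matrix $L$ with
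\begin{equation}\label{eq:negl}
I_m\oplus A^{\oplus N}\lesssim L,\qquad\uR(L)\le qm+\eta N.
\end{equation}
Let $\cN\subseteq\cF$ be the set of negligible $1\times1$ matrices.

\begin{lemma}\label{lem:ideal}
The set $\cN$ is a two-sided ideal, and a matrix is negligible if and only if its entries lie in $\cN$. Moreover, for $A$ to be negligible it suffices that the relation $\lesssim$ in \eqref{eq:negl} hold over $\cA=\cF/\cN$.
\end{lemma}

\begin{proof}
If $A\lesssim A'$ and $A'$ is negligible, so is $A$. Suppose that $A$ and $A'$ satisfy \eqref{eq:negl} with $(N,m,L)$ and $(N',m',L')$. Then $A\oplus A'$ satisfies it for $2\eta$ with $(NN',\,mN'+m'N,\,L^{\oplus N'}\oplus L'^{\oplus N})$. The first two assertions follow: we have $a+a'\lesssim a\oplus a'$ and $uav\lesssim a$, each entry of a matrix is $\lesssim$ the matrix, and the matrix is $\lesssim$ the block sum of its entries.

Now suppose that \eqref{eq:negl} holds over $\cA$. Then $I_m\oplus A^{\oplus N}=PLQ+E\lesssim L\oplus E$ over $\cF$, with $E$ negligible. Choose $I_{m'}\oplus E^{\oplus N'}\lesssim L'$ with $\uR(L')\le qm'+\eta N'$. Then
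\[
I_{mN'+m'}\oplus A^{\oplus NN'}\lesssim L^{\oplus N'}\oplus L',
\]
and the right-hand side has border rank at most $q(mN'+m')+2\eta NN'$.
\end{proof}

We use the same symbols for elements of $V$ and their images in $\cA$. Every decomposition of $T$ with $q$ summands, and every deformation of one, gives relations in $\cA$.

\begin{lemma}\label{lem:orth}
Let $u_1,\dots,u_q\in V[\eps]$ be polynomials all of whose values have rank at most one. Let $U=\sum_au_a$, and suppose $U(0)=T$. Then $u_1U^{-1},\dots,u_qU^{-1}$ are pairwise orthogonal idempotents in $\cA[[\eps]]$.
\end{lemma}

\begin{proof}
The series $U$ is invertible in $\cF[[\eps]]$ because its constant term is $1$. Let $D=\diag(u_1,\dots,u_q)$. Adjoining to $D$ the sum of its rows and then the sum of the columns, and eliminating with the pivot $U$, we find
\[
1\oplus\Sigma\ \lesssim\ \begin{pmatrix}U&(u_b)_b\\(u_a)_a&D\end{pmatrix}\ \lesssim\ D,
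\qquad\text{where }\Sigma_{ab}=\delta_{ab}u_a-u_aU^{-1}u_b.
\]
Substitute for $\eps$ the nilpotent Jordan block $Z$ of size $N$. This is an algebra homomorphism from $\cF[[\eps]]$ to the $N\times N$ matrices over $\cF$, so $I_N\oplus\Sigma(Z)\lesssim D(Z)$.

The linear matrix $D(Z)$ is a limit of matrices $D(Z')$ with $Z'$ diagonalizable, and each of these has tensor rank at most $qN$. Thus $\uR(D(Z))\le qN$, and $\Sigma(Z)$ is negligible. Its entries include the coefficients of $1,\eps,\dots,\eps^{N-1}$ in every $\Sigma_{ab}$. As $N$ is arbitrary, $\Sigma=0$ over $\cA[[\eps]]$.
\end{proof}

\subsection{Bounds for tensors of hypergraphs}

A Bell pair has many decompositions, and Lemma \ref{lem:orth} applies to all of them. The resulting relations define an idempotent which records which qubit is on the left. For a single site, this is a case of the theorem of Jacobson and Rickart \cite{JR} on Jordan homomorphisms of matrix rings. We prove the form that we need.

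\begin{lemma}\label{lem:cube}
Let $\cR$ be an algebra, $S$ a nonempty finite set, and $\Phi:M^{\otimes S}\to\cR$ a linear map. Assume that, for every choice of rank one idempotents $a_i\in M$, the $2^{|S|}$ elements $\Phi(\bigotimes_ib_i)$ with $b_i\in\{a_i,1-a_i\}$ are pairwise orthogonal idempotents. Let $\varphi_i(a)$ be the value of $\Phi$ on the tensor with $a$ in position $i$ and $1$ elsewhere. Put $\pi=\Phi(1)$ and
\[
e_i=\varphi_i(E_{00}),\quad x_i=\varphi_i(E_{01}),\quad y_i=\varphi_i(E_{10}),\quad c_i=e_ix_iy_i+(\pi-e_i)y_ix_i .
\]
\begin{enumerate}[(a)]
\item The images of distinct $\varphi_i$ commute, $\pi$ acts on them as the identity, and $\Phi(\bigotimes_ib_i)=\prod_i\varphi_i(b_i)$ for all $b_i\in M$.
\item Each $c_i$ is an idempotent that commutes with the image of $\Phi$.
\item Let $e=\prod_ie_i$, $\xi=\prod_iy_i$, $c=\prod_ic_i$ and $c'=\prod_i(\pi-c_i)$. Then
\[
e+\xi\ \lesssim\ e\oplus(\pi-c-c')e.
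\]
\end{enumerate}
\end{lemma}

\begin{proof}
For rank one idempotents $a_i$, the element $\pi$ is the sum of the $2^{|S|}$ orthogonal idempotents, and $\varphi_i(a_i)$ is the sum of those with $b_i=a_i$. This gives (a) for rank one idempotents. They span $M$, so (a) follows by multilinearity.

Fix $i$ and drop it from the notation. The elements $\varphi(a_i)$ and $\varphi(1-a_i)$ are orthogonal idempotents, so $\varphi(a)^2=\varphi(a^2)$ for diagonalizable $a$. This is a polynomial identity in $a$, so it holds on $M$. Polarizing it, and writing $f=\pi-e$, we obtain
\[
x^2=y^2=0,\quad xy+yx=\pi,\quad ex=xf,\quad fx=xe,\quad ey=yf,\quad fy=ye.
\]
Hence $xyx=x$ and $yxy=y$, and $xy,yx$ are orthogonal idempotents that commute with $e$. Therefore $c=exy+fyx$ is an idempotent that commutes with $e$. Moreover $cx=ex=xc$ and $cy=fy=yc$. This proves (b). Restoring the index, we also get
\begin{equation}\label{eq:ye}
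y_ie_i=c_iy_i,\qquad e_iy_i=(\pi-c_i)y_i.
\end{equation}

Now let $e,\xi,c,c'$ be as in (c). By \eqref{eq:ye}, $\xi e=c\xi$ and $e\xi=c'\xi$. Since $cc'=0$,
\[
e+\xi=(\pi+c\xi)\,e\,(\pi+c'\xi)+(\pi-c-c')\xi.
\]
The first summand is $\lesssim e$. Again by \eqref{eq:ye},
\[
y_i=(c_iy_i+\pi-c_i)\,e_i\,\bigl(c_i+(\pi-c_i)y_i\bigr).
\]
Multiplying over $i$ gives $\xi=\alpha e\beta$, where $\alpha,\beta$ commute with $\pi$, $c$ and $c'$. So the second summand is $\lesssim(\pi-c-c')e$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $T=T(\Delta,\cH)$, and suppose $\cB(\Delta,\cH)=0$. Then there exist $m$ and $k$ with
\[
\uR(T\otimes I_m)<qm,\qquad\uR(T\otimes W_2^{\otimes k})<2^kq,\qquad\uR(T^{\otimes(k+1)})<q^{k+1}.
\]
In particular, $\aR(T)<q$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:orth} with constant $u_a$, the terms of $T$ are orthogonal idempotents in $\cA$. Put $z=z_\emptyset$. We will construct a unital homomorphism $\cB\to z\cA z$.

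For nonempty $S\in\Delta$, let $\iota_S:M^{\otimes S}\to V$ be the map that fills all other sites with $E_{00}$. Then $\iota_S(1)=\sum_{S'\subseteq S}z_{S'}$ is a sum of $2^{|S|}$ terms of $T$. Given rank one idempotents $a_i$, we may replace these terms by the tensors $\iota_S(\bigotimes_ib_i)$ with $b_i\in\{a_i,1-a_i\}$. This is another decomposition of $T$ with $q$ summands. By Lemma \ref{lem:orth}, the map $\iota_S:M^{\otimes S}\to\cA$ satisfies the hypothesis of Lemma \ref{lem:cube}, and its element $e$ is $z$.

Define
\[
\bar p_i=z\cdot\iota_{\{i\}}(E_{01})\cdot\iota_{\{i\}}(E_{10})\in\cA.
\]
For any $S\in\Delta$ containing $i$, Lemma \ref{lem:cube}(a) gives $\iota_{\{i\}}(a)=\varphi_i(a)\prod_{j\in S\setminus\{i\}}e_j$, whence $\bar p_i=zx_iy_i=zc_i$. So the $\bar p_i$ are idempotents of $z\cA z$, and $\bar p_i,\bar p_j$ commute if $\{i,j\}\in\Delta$.

\begin{claim*}
For every $C\in\cH$, the element $\mu=\prod_{i\in C}\bar p_i+\prod_{i\in C}(z-\bar p_i)$ is zero in $\cA$.
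\end{claim*}

\begin{proof}[Proof of Claim]
Define $\iota^\eps:M^{\otimes C}\to V[\eps]$ in the same way as $\iota_C$, except that the site $C$ is filled with $(v_0+\eps v_1)\otimes(v_0+\eps v_1)$. Let $U=T-\iota_C(1)+\iota^\eps(1)$. Apply Lemma \ref{lem:orth} to the $2^{|C|}$ polynomials $\iota^\eps(\bigotimes_ib_i)$ and the remaining $q-2^{|C|}$ terms of $T$. It shows that
\[
\Phi=\iota^\eps(\,\cdot\,)\,U^{-1}:M^{\otimes C}\to\cA[[\eps]]
\]
satisfies the hypothesis of Lemma \ref{lem:cube}. Part (c) of that lemma gives
\[
g(\eps):=\iota^\eps\bigl(E_{00}^{\otimes C}+E_{10}^{\otimes C}\bigr)=(e+\xi)U\ \lesssim\ e\oplus(\pi-c-c')e .
\]
At $\eps=0$ the map $\Phi$ becomes $\iota_C$, so the two idempotents on the right have constant terms $z$ and $z-\mu$. An idempotent $h\in\cA[[\eps]]$ is conjugate to its constant term $h_0$, by means of the unit $hh_0+(1-h)(1-h_0)$. Therefore
\begin{equation}\label{eq:g}
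g(\eps)\lesssim z\oplus(z-\mu)\qquad\text{over }\cA[[\eps]].
\end{equation}

We now pass from $\eps=0$ to $\eps=\infty$. The polynomial $g$ has degree at most two, and its coefficient of $\eps^2$ is the idempotent $\omega=w_C+w'_C$. Let $Z$ be the upper triangular nilpotent Jordan block of size $N+2$. The first $N$ rows and the last $N$ columns of $\omega g(Z)\omega$ form a triangular matrix over $\omega\cA\omega$ with $\omega$ on the diagonal. This matrix is invertible over $\omega\cA\omega$. Together with \eqref{eq:g}, this gives
\[
\omega^{\oplus N}\lesssim g(Z)\lesssim z^{\oplus(N+2)}\oplus(z-\mu)^{\oplus(N+2)} .
\]
The idempotents $z-\mu$ and $\mu$ are orthogonal, so $\omega^{\oplus N}\oplus\mu^{\oplus N}\lesssim z^{\oplus(2N+4)}$.

Finally, $1=T$ is the sum of $\omega$ and $q-2$ other terms. Adding $N$ copies of each of these terms to both sides, we obtain $I_N\oplus\mu^{\oplus N}\lesssim L$ over $\cA$. Here $L$ is a diagonal matrix with $qN+4$ entries, each of which is a term of $T$. Since $N$ is arbitrary, Lemma \ref{lem:ideal} shows that any lift of $\mu$ to $\cF$ is negligible.
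\end{proof}

The two products in $\mu$ are orthogonal idempotents, so both vanish. Hence $p_i\mapsto\bar p_i$ defines a unital homomorphism $\cB\to z\cA z$. As $\cB=0$, we conclude that $z\in\cN$.

Use \eqref{eq:negl} for $z$ with $\eta=1/2$: we get $I_{m_0}\oplus z^{\oplus N}\lesssim L$ with $\uR(L)\le qm_0+N/2$. Adding $N$ copies of the other $q-1$ terms gives $I_{m_0+N}\lesssim L'$ over $\cF$, with $\uR(L')\le q(m_0+N)-N/2$. Proposition \ref{prop:factor} now gives the first inequality. The other two follow from Proposition \ref{prop:bell}, applied with the terms $z_\emptyset$ and $z_{\{1\}}$. By \eqref{eq:asy}, $\aR(T)<q$.
\end{proof}

\begin{example}
Let $\cH$ consist of the three edges of a triangle, and let $\Delta$ consist of their subsets. The relations \eqref{eq:relations} give $p_1=1-p_2=p_3=1-p_1$. As $p_1$ is idempotent, $\cB=0$. The associated tensor has $12$ qubits and $13$ terms, and $\aR(T)<13$.
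\end{example}

\section{Lower bounds on the rank of tensor powers}\label{sec:lower}

We use flattenings with operator coefficients. Fix a basis in each factor of a space of tensors. The product vectors whose factors all have first coordinate $1$ form an affine chart of the Segre variety. We write them as $x(t)$, where $t$ lists the remaining coordinates.

A \emph{certificate of size $Q$} for a tensor $T$ consists of a unital $C^*$-algebra $\cU$ with a tracial state $\tau$, and a linear map $F$ from the space of tensors to the $Q\times Q$ matrices over $\cU$, such that
\[
F(T)=I_Q\qquad\text{and}\qquad F(x(t))=a(t)\,b(t)
\]
for a column $a(t)$ and a row $b(t)$ with entries in $\cU[t]$. For $\cU=\CC$, the following lemma reduces to known properties of flattenings, see \cite{LO,Gal,CJZ}.

\begin{lemma}\label{lem:cert}
If $T$ has a certificate of size $Q$, then $\uR(T)\ge Q$ and $\cac(T)\ge Q$. If $T$ and $T'$ have certificates of sizes $Q$ and $Q'$, then $T\otimes T'$ has one of size $QQ'$.
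\end{lemma}

\begin{proof}
Let $r$ be either $\uR(T)$ or $\cac(T)$. There are tensors $T_1$ arbitrarily close to $T$ that lie in the span of a zero-dimensional subscheme $Y$ of the chart, with $\deg Y\le r$. For border rank this holds because the chart is dense. For cactus rank, move $T$ and its scheme by a general change of bases close to the identity. Invertible matrices over $\cU$ form an open set, so we may assume that $F(T_1)$ is invertible.

We have $T_1=\lambda(x(t))$ for a linear functional $\lambda$ on $\CC[Y]$, and thus $F(T_1)=\lambda(a(t)b(t))$. Expanding $a(t)$ in a basis of $\CC[Y]$, we can write $F(T_1)=AB$, where $A$ is $Q\times r$ and $B$ is $r\times Q$. Then $B(AB)^{-1}A$ is an idempotent $r\times r$ matrix, and its trace with respect to $\mathrm{Tr}\otimes\tau$ is $Q$. An idempotent in a $C^*$-algebra is similar to a self-adjoint projection. Hence this trace is at most that of $I_r$, which is $r$.

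For the second statement, take $F\otimes F'$ over the minimal tensor product of the two algebras, with the product trace.
\end{proof}

The certificate below is suggested by the vector bundle flattenings of Landsberg and Ottaviani \cite{LO}, applied to the toric sheaf that Klyachko's construction \cite{Kly} attaches to a family of subspaces. The verification is direct and uses neither theory.

\begin{theorem}\label{thm:lower}
Let $T=T(\Delta,\cH)$. Suppose that there is a unital homomorphism from $\cB(\Delta,\cH)$ to a unital $C^*$-algebra $\cU$ with a tracial state. Then for all $k,m\ge1$ and $l\ge0$, the rank, border rank and cactus rank of $T^{\otimes k}\otimes I_m\otimes W_2^{\otimes l}$ are equal to $q^km2^l$.
\end{theorem}

\begin{proof}
The upper bounds are clear. The identity map is a certificate of size $m$ for $I_m$. By Lemma \ref{lem:cert}, it suffices to construct a certificate of size $q$ for $T$.

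We denote the images of the $p_i$ in $\cU$ by the same letters, and attach an idempotent $P_j$ to every qubit $j$. The two qubits of a site $i\in[n]$ receive $p_i$ and $1-p_i$, in this order. The two qubits of a site $C\in\cH$ receive $1$ and $0$.

For a basis vector $u$, let $\supp u$ be the set of qubits where it has $v_1$, and let $t^u=\prod_{j\in\supp u}t_j$. Then $x(t)=\bigotimes_j(v_0+t_jv_1)=\sum_ut^uu$. For each term $u$ of $T$, put
\[
a_u(t)=\prod_{j\in\supp u}(t_jP_j+1-P_j),\qquad b_u(t)=\prod_{j\in\supp u}\bigl(P_j+t_j(1-P_j)\bigr).
\]
Within each product the factors commute, by \eqref{eq:relations}. Note that
\begin{equation}\label{eq:tj}
(t_jP_j+1-P_j)\bigl(P_j+t_j(1-P_j)\bigr)=t_j .
\end{equation}
If $j\in\supp u\cap\supp u'$, we may write the factor indexed by $j$ last in $a_u$ and first in $b_{u'}$. By \eqref{eq:tj}, the product $a_ub_{u'}$ therefore has degree at most one in each variable. So there is a linear map $F$ with $F(x(t))=(a_u(t)b_{u'}(t))_{u,u'}$. The entry $F(T)_{u,u'}$ is the sum of the coefficients in $a_ub_{u'}$ of the monomials $t^{u''}$, where $u''$ ranges over the terms of $T$.

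By \eqref{eq:tj}, $a_ub_u=t^u$, so the diagonal entries of $F(T)$ are $1$.

Now let $u\ne u'$. Suppose that, at some site, one of them has $E_{11}$ and the other has $E_{00}$. Let $t',t''$ be the two variables of that site. They occur in $a_ub_{u'}$ only through a single factor of the form $t'P+t''(1-P)$. So every monomial of $a_ub_{u'}$ contains exactly one of $t',t''$. There are three cases.
\begin{enumerate}
\item The terms $u,u'$ differ at a site $C\in\cH$. The observation applies to that site. Every term of $T$ has $E_{00}$ or $E_{11}$ there, so $F(T)_{u,u'}=0$.
\item We have $u=z_S$ and $u'=z_{S'}$. No variable of a site in $\cH$ occurs, so only terms $z_{S''}$ could contribute. They do not, by the observation applied to a site in the symmetric difference of $S$ and $S'$.
\item We have $\{u,u'\}=\{w_C,w'_C\}$. Let $t_i$ be the variable of the first qubit of site $i$. Then $a_ub_{u'}$ equals
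\[
t^{w_C}\prod_{i\in C}(t_ip_i+1-p_i)\qquad\text{or}\qquad t^{w_C}\prod_{i\in C}\bigl(p_i+t_i(1-p_i)\bigr).
\]
Only $w_C$ and $w'_C$ can contribute. Their coefficients are $\prod_{i\in C}p_i$ and $\prod_{i\in C}(1-p_i)$ in some order, and these vanish by \eqref{eq:relations}.
\end{enumerate}
Thus $F(T)=I_q$.
\end{proof}

\section{Undecidability results}\label{sec:undec}

Consider a system of equations $\sum_jA_{lj}\alpha_j\equiv b_l\pmod 2$, where $A$ is a matrix of nonnegative integers. Let $K_l=\{j:A_{lj}>0\}$. The \emph{solution group} $\Gamma$ of the system is generated by elements $g_j$ and a central element $J$, subject to
\[
g_j^2=J^2=1,\qquad g_jg_{j'}=g_{j'}g_j\quad(j,j'\in K_l),\qquad\prod_{j\in K_l}g_j^{A_{lj}}=J^{b_l}.
\]
We use the following result. It is stated in \cite[Cor. 3.3]{Slo} in terms of perfect commuting-operator strategies, whose existence is equivalent to $J\neq1$ by \cite{CLS}.

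\begin{theorem}[Slofstra]\label{thm:slofstra}
Given $A$ and $b$, it is undecidable whether $J=1$ in $\Gamma$.
\end{theorem}

\begin{lemma}\label{lem:reduction}
From $A$ and $b$ one can compute $(\Delta,\cH)$ with the following properties. If $J=1$, then $\cB(\Delta,\cH)=0$. If $J\ne1$, then $\cB(\Delta,\cH)$ has a unital homomorphism to a unital $C^*$-algebra with a tracial state.
\end{lemma}

\begin{proof}
Take a vertex $*$ and, for each unknown $j$, two vertices $j$ and $\bar\jmath$. Let $\Delta$ consist of all subsets of the sets $\{*\}$, $\{*,j,\bar\jmath\}$ and $\{*\}\cup\{j,\bar\jmath:j\in K_l\}$. The hyperedges are the pairs $\{j,\bar\jmath\}$ and the sets
\[
C_{l,\alpha}=\{*\}\cup\{j\in K_l:\alpha_j=0\}\cup\{\bar\jmath:j\in K_l,\ \alpha_j=1\},
\]
where $\alpha\in\{0,1\}^{K_l}$ ranges over the assignments that violate equation $l$.

In $\cB$ we have $p_{\bar\jmath}=1-p_j$, and $p_*$ is central. Put $G_j=(1-2p_j)(1-2p_*)$, so that $G_j^2=1$. Fix $l$. The commuting idempotents $p_*$ and $p_j$, for $j\in K_l$, generate a product of copies of $\CC$, possibly empty. For a character $\chi$ of this subalgebra, define $\alpha$ by $\chi(G_j)=(-1)^{\alpha_j}$. Then $\chi$ takes the same value on all generators indexed by the set $C_{l,\alpha}$ displayed above. By \eqref{eq:relations} this set is not a hyperedge, so $\alpha$ satisfies equation $l$. Hence $\prod_{j\in K_l}G_j^{A_{lj}}=(-1)^{b_l}$.

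It follows that $g_j\mapsto G_j$, $J\mapsto-1$ defines a homomorphism from $\Gamma$ to the unit group of $\cB$. If $J=1$, then $-1=1$ in $\cB$, so $\cB=0$.

Suppose $J\ne1$. The central projection $(1-J)/2$ of the reduced group $C^*$-algebra $C^*_r(\Gamma)$ has canonical trace $1/2$. So $\cU=C_r^*(\Gamma)(1-J)/2$ is a unital $C^*$-algebra with a tracial state, and $J=-1$ in it. Set $p_*=0$, $p_j=(1-g_j)/2$ and $p_{\bar\jmath}=1-p_j$. The only relation of \eqref{eq:relations} that needs comment is $\prod_{i\in C_{l,\alpha}}(1-p_i)=0$. This product is the joint spectral projection on which $g_j=(-1)^{\alpha_j}$ for all $j\in K_l$. It vanishes because $\alpha$ violates equation $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Rank, border rank and cactus rank of a rational tensor are computable by quantifier elimination. For cactus rank, note that $\cac(T)\le r$ means that the entries of $T$ have the form $\lambda(\prod_js_{j,\alpha_j})$. Here $\lambda$ is a linear functional on a commutative algebra of dimension at most $r$, and each pair $s_{j,0},s_{j,1}$ generates the unit ideal of that algebra.

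Given $A$ and $b$, let $T=T(\Delta,\cH)$ with $(\Delta,\cH)$ as in Lemma \ref{lem:reduction}, and let $q$ be its number of terms. Fix one of the properties (i)--(v), and let $\rho$ be the notion of rank that occurs in it.

If $J\ne1$, then by Theorem \ref{thm:lower} we have $\rho(T)=q$ and the property holds. If $J=1$, then by Theorem \ref{thm:upper} either $\rho(T)<q$ or the property fails. For (i) and (iii) we use that $\aR(T)<q$ gives $\cac(T^{\otimes k})\le R(T^{\otimes k})<q^k$ for large $k$.

Thus $J\ne1$ if and only if $\rho(T)=q$ and the property holds. Since $\rho(T)$ is computable, an algorithm for the property would contradict Theorem \ref{thm:slofstra}.
\end{proof}

\begin{corollary}\label{cor:bound}
Consider tensors $T\in(\CC^2)^{\otimes d}$ with entries in $\{0,1\}$.
\begin{enumerate}[(a)]
\item Given $T$ and an integer $q$, it is undecidable whether $\aR(T)<q$.
\item There is no computable function $f$ such that every $T$ that is not multiplicative satisfies $R(T^{\otimes k})<R(T)^k$ for some $k\le f(d)$.
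\item If $\mathrm{ZFC}$ is consistent, there is a multiplicative $T$ whose multiplicativity cannot be proved in $\mathrm{ZFC}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the tensors in the previous proof, $\aR(T)<q$ if and only if $J=1$. This gives (a). A function as in (b) would reduce multiplicativity to finitely many rank computations. For (c), a failure of multiplicativity is witnessed by a finite computation, so it is provable. If every true instance were provable as well, a search through all proofs would decide the problem.
\end{proof}

\section{Conclusions}

No list of effectively verifiable conditions characterizes the multiplicative tensors, and no computable range of powers suffices to test a tensor. The proof also gives a mechanism for strict submultiplicativity. The decompositions of $T$ with $q$ summands impose relations on the algebra $\cA$, and a contradiction among these relations becomes a border rank decomposition of $T\otimes I_m$ with fewer than $qm$ summands.

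The method has three limits. Our tensors have unbounded order. The gap $q-\aR(T)$ that we obtain depends on the length of a proof that $\cB=0$, so we do not exclude that $\aR$ can be approximated to any given precision. Finally, the certificates of Section \ref{sec:lower} do not apply to Kronecker powers.

\begin{question}\leavevmode
\begin{enumerate}
\item Is multiplicativity undecidable for tensors of order three, or for symmetric tensors?
\item Is there an algorithm that computes $\aR(T)$ to any given precision?
\item Is it decidable, given $T$ and $q$, whether Strassen's asymptotic rank of $T$ is smaller than $q$?
\end{enumerate}
\end{question}

\end{document}
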